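\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nt}{\lfloor ne^t\rfloor}

\title{The scaling limit of the condensate in\\
Preferential Attachment with Choice by fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the preferential attachment model of Freeman and Jordan, in which each new vertex joins the fittest of $R$ degree-biased samples. They proved that the expected maximal degree grows linearly if $\E[R]>2$ and $\E[R^2]<\infty$. We find the scaling limit of the ranked degrees whenever $2<\E[R]\le\infty$, with no other assumption. The entire condensate is carried by vertices of linear degree. After a deterministic change of scale, their shares are the jumps of a stable subordinator, or of a record process if $\E[R]=\infty$.

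We also determine the almost sure limit points of the ranked degrees, confirming a prediction of Freeman and Jordan. In the critical case $\E[R]=2$, with finite variance, we show that the maximal degree has order $n/(\log n)^2$ and a Fr\'echet limit law.
\end{abstract}

\section{Introduction}

In a preferential attachment graph, vertices arrive one at a time and choose their neighbours with probability proportional to degree. \citet{BB} multiplied these weights by random fitnesses. Their model can exhibit condensation, meaning that a positive fraction of the edges gathers on vertices of nearly maximal fitness \citep{BCDR}. For regularly varying fitness distributions, \citet{DMM} proved that no single vertex holds a positive fraction of this condensate.

\citet{FJ} introduced a model which behaves differently, called Preferential Attachment with Choice by fitness, or PAC. Each new vertex takes a random number $R$ of degree-biased samples and attaches to the fittest. Assuming $\E[R^2]<\infty$, they showed that condensation occurs exactly when $\E[R]>2$. Their main theorem says that it is then \emph{extensive}: the expected maximal degree at time $n$ is of order $n$. No fixed vertex is responsible for this, so the lead keeps changing hands.

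That theorem gives a vertex of linear degree with probability bounded away from zero. It does not say whether such a vertex is present with high probability, how large it is, or how much of the condensate belongs to vertices of this kind. In this article we answer these questions by finding the joint scaling limit of the largest degrees. We need no moment assumption, and the mean of $R$ may be infinite.

We also settle two matters that \citet{FJ} left open. They expected that the leading degree occasionally falls to an arbitrarily small fraction of $n$. We prove this, as part of a description of all the limit points of the ranked degrees. They did not treat the finer behaviour at $\E[R]=2$. We find the limit law of the largest degrees at this point, and also below it, when $R$ has finite variance.

The argument of \citet{FJ} follows a branching-coalescing dual backwards in time. Ours runs forwards. It rests on the observation that choosing the fittest sample gives a concave reinforcement rule, under which relative errors cannot be amplified. Consequently a differential equation describes the model accurately over unbounded intervals of time.

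\subsection{Condensation in random graphs}

Suppose that the graph $\G_n$ has $2n+2$ half-edges, and that each vertex $v$ has a fitness $F_v\in[0,1]$. Put
\[
\mu_n(A)=\frac1{2n+2}\sum_{v:F_v\in A}\deg_n(v),\qquad
\ell_n(A)=\frac1{2n+2}\max_{v:F_v\in A}\deg_n(v).
\]
We use the terminology of \citet{FJ}.

\begin{defn}
Condensation occurs if $\lim_{\epsilon\to0}\liminf_n\E[\mu_n([1-\epsilon,1])]>0$. It is extensive if the same holds with $\ell_n$ in place of $\mu_n$.
\end{defn}

Precise results on the maximal degree are available when the choice is made by degree. There, \citet{MP} showed that one vertex leads forever, with degree of order $n$ for $R>2$ and $n/\log n$ for $R=2$. \citet{Mal} found the same orders of growth when the choice is made by the product of the degree and a two-valued fitness. Both proofs use persistent hubs, which PAC does not have.

\citet{HJY} extended PAC, for constant sample size, to general rules based on the ranks within the sample. They applied stochastic approximation to the total degree on one side of a fixed threshold. We study the same quantity, but with thresholds that are random and approach the maximal fitness. For these models, \citet{GLY} found the power law exponent of the degree distribution outside the condensation phase, and \citet{AJ} studied the coexistence of types under the middle-of-three rule. We know of no earlier limit law for the largest degrees in PAC.

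The closest limit theorems are those of \citet{DMM} and \citet{MMS}, who obtained Poisson and Fr\'echet limits for the largest of many competing families. We borrow their scheme of finding a Poisson limit within a window of birth times and fitnesses, and then excluding everything outside it. Their families grow independently, or nearly so. The large families in PAC suppress each other, and this interaction is visible in all of our limits.

\subsection{Waves of selection and random time shifts}

Two ideas from population biology lie behind our main result. The first is that a population which starts small grows like a branching process, and later follows a deterministic curve with a random shift in time; see \citet{BHKK}. The second is that exponentially growing clones, founded at an exponentially growing rate, have a total size with a one-sided stable law; see for example \citet{DM}. In PAC each fitness threshold has its own time shift. As the threshold varies these shifts form an increasing process, whose jumps correspond to single vertices. We prove the forms of both ideas that we need.

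\section{Results on Preferential Attachment with Choice by fitness}

Let $F$ have a continuous distribution on $[0,1]$ with essential supremum $1$, and let $R$ take values in $\{1,2,\ldots\}$. Let $(F_k)$ and $(R_n)$ be independent sequences of independent copies of $F$ and $R$.

\begin{defn}
The graph $\G_0$ consists of a vertex $v_0$ with a loop. Given $\G_{n-1}$, sample $R_n$ of its vertices independently, with probabilities proportional to degree. Form $\G_n$ by joining a new vertex $v_n$ to the sampled vertex of greatest fitness, where $v_k$ has fitness $F_k$.
\end{defn}

Let $\bar F(z)=\P[F>z]$, and call $U_k=\bar F(F_k)$ the \emph{handicap} of $v_k$. Handicaps are independent and uniform on $[0,1]$, and the smallest handicap in a sample wins. With $\deg_n(v_k)=0$ for $k>n$, define
\[
p_n(k)=\frac{\deg_n(v_k)}{2n+2},\qquad X_n(x)=\sum_{k:U_k\le x}p_n(k),\qquad \Delta_n=\max_k\deg_n(v_k).
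\]
Let $\mathbf p_n=(p_n^{(1)},p_n^{(2)},\ldots)$ be the $p_n(k)$ ranked in decreasing order. Ranked sequences are regarded as elements of the space $c_0$ of null sequences, with the supremum norm. Set
\[
\zeta=\tfrac12\E[R]\in[\tfrac12,\infty],\qquad h(y)=1-\E[(1-y)^R],\qquad g(y)=\tfrac12h(y)-y .
\]
The function $h$ is an increasing concave bijection of $[0,1]$, smooth on $(0,1]$, and strictly concave unless $R\equiv1$. Also $h(y)/y\uparrow2\zeta$ as $y\downarrow0$. Let $\rho$ be the largest zero of $g$, so that $\rho>0$ if and only if $\E[R]>2$. The function $-2g$ is an increasing homeomorphism from $[\rho,1]$ to $[0,1]$. We write $x\mapsto\rho_x$ for its inverse.

We begin with a law of large numbers.

\begin{theorem}\label{thm:lln}
For any distribution of $R$ and any $x\in(0,1]$, almost surely $X_n(x)\to\rho_x$ and $\max\{p_n(k):U_k>x\}\to0$.
\end{theorem}

Thus the condensate has mass $\rho=\lim_{x\downarrow0}\rho_x$. For $\E[R^2]<\infty$, the convergence of $X_n(x)$ is due to \citet[Theorem 2.4]{FJ}.\footnote{Numbering refers to the arXiv version. The limit is expressed there through a Galton--Watson tree, and agrees with ours when the root of that tree is given $R$ children.}

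Now suppose that $\E[R]>2$. Put $\beta=1-1/\zeta$, reading $1/\infty=0$ here and below. Define
\[
T(y)=\int_{\rho/2}^y\frac{dz}{g(z)},\qquad 0<y<\rho .
\]
Then $T(\rho-)=\infty$. Let $\psi$ be the inverse of $T$, extended by $\psi=0$ on $[-\infty,T(0+)]$. It solves $\psi'=g(\psi)$, increases from $0$ to $\rho$, and is $1$-Lipschitz. Let $a_n$ be the unique positive solution of
\begin{equation}\label{eq:an}
2a_n\,\psi\big(\log(a_n/n)\big)=1,\qquad\text{that is,}\qquad T\Big(\frac1{2a_n}\Big)=\log\frac{a_n}{n}.
\end{equation}
Clearly $a_n\to\infty$. Since $g(y)/y\to\zeta-1$ as $y\downarrow0$, we have
\begin{equation}\label{eq:Tslow}
T(\theta y)-T(y)\to\frac{\log\theta}{\zeta-1}\quad\text{as }y\downarrow0,\text{ locally uniformly in }\theta\in(0,\infty).
\end{equation}
Likewise $T(y)/\log y\to1/(\zeta-1)$, which gives $a_n=n^{\beta+o(1)}$.

Let $(s_i,u_i,w_i)_i$ be a Poisson process on $(0,\infty)^3$ with intensity $ds\,du\,e^{-w}dw$. For $u>0$ define
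\[
\sigma(u)=\begin{cases}
\dfrac{\log S(u)}{\zeta-1},\quad\text{where }S(u)=\sum_{i:u_i\le u}w_is_i^{-\zeta},&\text{if }\zeta<\infty,\\[2ex]
-\log\min\{s_i:u_i\le u\},&\text{if }\zeta=\infty.
\end{cases}
\]
The process $S$ is a stable subordinator of index $1/\zeta$: its jumps of size greater than $z$ occur at rate $\Gamma(1+1/\zeta)z^{-1/\zeta}$. Finally, put
\[
P_i(t)=\psi\big(t+\sigma(u_i)\big)-\psi\big(t+\sigma(u_i-)\big),
\]
and let $\mathbf P(t)$ be the $P_i(t)$ ranked in decreasing order. Here is our main result.

\begin{theorem}\label{thm:main}
Suppose that $2<\E[R]\le\infty$.
\begin{enumerate}
\item The process $\mathbf P$ is stationary and continuous, and almost surely $\sum_iP_i(t)=\rho$ for all $t$.
\item The process $(\mathbf p_{\nt})_{t\ge0}$ converges in law to $(\mathbf P(t))_{t\ge0}$, in the Skorohod space of $c_0$ valued paths.
\item Let $\Phi:[0,\infty)^2\times[0,1]\to\mathbb R$ be continuous, and vanish whenever its last argument is below some fixed positive number. Then, in law,
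\[
\sum_k\Phi\big(k/a_n,\,a_nU_k,\,p_n(k)\big)\to\sum_i\Phi\big(s_i,u_i,P_i(0)\big).
\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
For any distribution of $R$, extensive condensation occurs if and only if $\E[R]>2$. In that case $\Delta_n/(2n)$ converges in law to $\max_iP_i(0)$, which almost surely lies in $(0,\rho)$, and for all $\epsilon>0$
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\P\Big[\big|p_n^{(1)}+\dots+p_n^{(r)}-\rho\big|>\epsilon\Big]=0 .
\]
\end{cor}

Indeed, Theorem \ref{thm:lln} shows that $\ell_n([1-\epsilon,1])-p_n^{(1)}\to0$, and that $p_n^{(1)}\to0$ if $\rho=0$. The rest follows from parts 1 and 2 of Theorem \ref{thm:main} and the bound $\psi<\rho$.

\begin{remark}
Part 3 says that the large vertices at time $n$ were born at times of order $a_n$. If $\E[R^2]<\infty$ then $g(y)=(\zeta-1)y+O(y^2)$, so $a_n\sim cn^\beta$ for some $c>0$. This is the critical window found by \citet{FJ}. If instead $T(0+)$ is finite, as for $h(y)=\sqrt y$, then $a_n$ has order $n$. When $\E[R]<\infty$ every $P_i(t)$ is positive. When $\E[R]=\infty$, only vertices that were the fittest at their time of birth receive a share.
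\end{remark}

Along a single realisation, every division of the condensate is approached infinitely often. Let
$\nabla_\rho=\{\mathbf q\in c_0:q_1\ge q_2\ge\dots\ge0,\ \sum_lq_l\le\rho\}$.

\begin{theorem}\label{thm:as}
Suppose that $2<\E[R]\le\infty$. Almost surely, the set of limit points of $(\mathbf p_n)$ is $\nabla_\rho$, and
\[
\liminf_{n\to\infty}\frac{\Delta_n}n=0,\qquad\limsup_{n\to\infty}\frac{\Delta_n}n=2\rho .
\]
\end{theorem}

For example, the upper limit is $3-\sqrt5$ when $R\equiv3$. \citet[Remark 5.5]{FJ} predicted a lower limit of zero, with $\Delta_n$ replaced by the degree of the fittest of the first $Cn^\beta$ vertices. That degree is at most $\Delta_n$, so their prediction follows.

Our last result covers the remaining values of $\E[R]$, other than the classical case $R\equiv1$.

\begin{theorem}\label{thm:crit}
Suppose that $1<\E[R]\le2$ and $b=\E[R(R-1)]<\infty$. In place of \eqref{eq:an}, set
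\begin{align*}
a_n&=(\log n)^2,&\lambda&=\frac{16\log2}{b}&&\text{if }\E[R]=2,\\
a_n&=\log n,&\lambda&=\frac{4\zeta(1-\zeta)\Gamma(1+1/\zeta)}{b}&&\text{if }\E[R]<2 .
\end{align*}
Then the ranked values of $(a_n/n)^\zeta\deg_n(v_k)$ converge in law, in $c_0$, to the ranked points of a Poisson process on $(0,\infty)$ whose mean number of points above $z$ is $\lambda z^{-1/\zeta}$. In particular, for $z>0$,
\[
\P\big[\Delta_n\le z\,(n/a_n)^\zeta\big]\to\exp(-\lambda z^{-1/\zeta}).
\]
\end{theorem}

We describe two couplings in Section \ref{sec:couplings} and outline the proofs in Section \ref{sec:outline}. The four theorems are then proved in order, in Sections \ref{sec:lln}--\ref{sec:crit}. We usually write $a$ for $a_n$.

\subsection{Couplings}\label{sec:couplings}

\subsubsection{Coupling to two-colour urns}

Let $\F_j$ be generated by $\G_0,\ldots,\G_j$ and $U_0,\ldots,U_j$. Let $N_j(x)=(2j+2)X_j(x)$ be the number of half-edges at vertices with handicap at most $x$. We write $N_j(x-)$ and $X_j(x-)$ when the inequality is strict. The vertex $v_{j+1}$ attaches to a vertex of handicap at most $x$ exactly when its sample contains one, which has conditional probability $h(X_j(x))$. In particular, for $k\le j$,
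\begin{equation}\label{eq:attach}
\P[v_{j+1}\text{ attaches to }v_k\mid\F_j]=h(X_j(U_k))-h(X_j(U_k-)).
\end{equation}

\begin{defn}
Let $x\in[0,1]$. An \emph{$x$-urn} is a Markov chain $(N_j)_{j\ge m}$ with $N_j\in\{0,\ldots,2j+2\}$ and the following transitions. Writing $X_j=N_j/(2j+2)$, the increment $N_{j+1}-N_j$ is conditionally the sum of two independent Bernoulli variables with means $x$ and $h(X_j)$.
\end{defn}

If $m$ is a stopping time and $x$ is $\F_m$ measurable then, given $\F_m$ and on $\{m<\infty\}$, both $(N_j(x))_{j\ge m}$ and $(N_j(x-))_{j\ge m}$ are $x$-urns. The two Bernoulli variables account for the two ends of the new edge.

\subsubsection{Coupling to Yule processes}

We list finite sets of vertices in order of birth, and finite sets of Poisson points in order of $s_i$. Convergence of lists means that their lengths eventually agree and their entries converge. By the Poisson approximation to independent rare events, for any $a\to\infty$ and any $K,M>0$,
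\begin{equation}\label{eq:poisson}
(k/a,\,aU_k)_{k\le Ma,\;U_k\le K/a}\to(s_i,u_i)_{s_i\le M,\;u_i\le K}\quad\text{in law}.
\end{equation}
Recall that if $Y$ is a rate one Yule process with $Y(0)=1$, then $e^{-t}Y(t)$ converges almost surely and in $L^1$ to a standard exponential variable. We may therefore attach independent Yule processes $Y_i$ to the points $(s_i,u_i)$ and take $w_i=\lim_te^{-t}Y_i(t)$. For $\zeta<\infty$, let $D_i^M=Y_i(\zeta\log(M/s_i))$ if $s_i\le M$, and $D_i^M=0$ otherwise. Then, almost surely,
\begin{equation}\label{eq:DM}
M^{-\zeta}D_i^M\to w_is_i^{-\zeta}\quad\text{as }M\to\infty.
\end{equation}

\begin{lemma}\label{lem:yule}
Suppose that $\zeta<\infty$. Fix $K,M>0$ and let $m=\lfloor Ma\rfloor$. As $a\to\infty$,
\[
\big(k/a,\,aU_k,\,\deg_m(v_k)\big)_{k\le m,\;U_k\le K/a}\to(s_i,u_i,D_i^M)_{s_i\le M,\;u_i\le K}\quad\text{in law}.
\]
\end{lemma}

\begin{proof}
Call the vertices in the list marked, and condition on all the handicaps. By \eqref{eq:poisson}, outside an event whose limiting probability vanishes as $\delta\to0$, there are at most $1/\delta$ marked vertices and all are born after time $\delta a$. Assume this.

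Up to time $m$, any vertex fitter than a marked vertex is also marked. By \eqref{eq:attach}, the vector of marked degrees is therefore a Markov chain. Fix $Q$, and suppose that these degrees sum to at most $Q$ at time $j\ge\delta a$. Since $h(y)=2\zeta y+o(y)$, a marked vertex of degree $d$ receives the next edge with probability $\zeta d/(j+1)+o(1/a)$, uniformly.

Compare this with the chain in which each marked $v_k$ carries an independent Yule process, read at time $\zeta\log\frac{j+1}{k+1}$ for $j\ge k$. From the same state, a coordinate equal to $d$ has the only birth of the step with probability $\zeta d/(j+1)+O(a^{-2})$. Two or more births have probability $O(a^{-2})$. The two transition laws thus differ by $o(1/a)$ in total variation.

There are at most $Ma$ steps. Hence the chains can be coupled to agree, with probability $1-o(1)$, until time $m$ or until their sum exceeds $Q$. The final sum of the Yule chain is tight as $a\to\infty$. Letting $Q\to\infty$ and $\delta\to0$, the result follows from \eqref{eq:poisson}.
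\end{proof}

\subsection{Outline of proofs}\label{sec:outline}

The basic estimate is Proposition \ref{prop:fluid}. Once an $x$-urn has reached a large value $N$, it follows an ordinary differential equation for the rest of time, with relative error of order $N^{-1/2}$. This holds however small the proportion $X_j$ may be. Theorem \ref{thm:lln} follows at once.

For Theorem \ref{thm:main}, we write $\deg_j(v_k)=N_j(U_k)-N_j(U_k-)$ as a difference of two urns. Each follows a time shift of $\psi$. The shifts are decided at times of order $a$, and converge to $\sigma(u_i)$ and $\sigma(u_i-)$. The vertices found in this way account for the whole mass $\rho$, which leaves no room for any other large vertex. Theorem \ref{thm:as} is then a consequence of L\'evy's zero-one law.

In Theorem \ref{thm:crit} a single vertex has little influence on the urns. Instead, the differential equation tells us how much its growth is slowed by the fitter vertices. Here there is no condensate to exhaust, so we exclude the other vertices by a second moment bound.

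We will repeatedly use the following fact \citep[Theorem 3.2]{Bil}, for random elements of a separable metric space.
\begin{itemize}
\item[$(\star)$] Suppose that $Z_{n,M}\to Z^M$ in law as $n\to\infty$, that $Z^M\to Z$ in law as $M\to\infty$, and that $\lim_M\limsup_n\P[d(Z_{n,M},Z_n)>\epsilon]=0$ for all $\epsilon>0$. Then $Z_n\to Z$ in law.
\end{itemize}
We write $o_\P(1)$ for a term that tends to zero in probability as $n\to\infty$, and define the \emph{windows}
\[
I_n^K=\{k:k\le Ka,\ U_k\le K/a\},\qquad I^K=\{i:s_i\le K,\ u_i\le K\}.
\]

\section{Proof of Theorem \ref{thm:lln}}\label{sec:lln}

Consider the equation
\begin{equation}\label{eq:ode}
y'=g(y)+x/2 .
\end{equation}
The right hand side is locally Lipschitz on $(0,1]$, at least $-y$, and non-positive at $y=1$. So for each $y(0)\in(0,1]$ there is a unique solution for $t\ge0$. It stays in $(0,1]$ and is monotone.

\begin{prop}\label{prop:fluid}
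Let $(N_j)_{j\ge m}$ be an $x$-urn with a deterministic initial value $N_m\ge1$, and let $y$ solve \eqref{eq:ode} with $y(0)=X_m$. For all $\epsilon\in(0,1)$,
\[
\P\left[\sup_{j\ge m}\left|\frac{X_j}{y\big(\log\frac{j+1}{m+1}\big)}-1\right|>\epsilon\right]\le\frac{16}{\epsilon^2N_m}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lln}, subject to Proposition \ref{prop:fluid}]
For $x>0$, the function $g+x/2$ is positive on $(0,\rho_x)$ and negative on $(\rho_x,1]$. So every solution of \eqref{eq:ode} tends to $\rho_x$. Hence, for every $m$,
\[
\P\Big[\limsup_j|X_j(x)/\rho_x-1|>\epsilon\Big]\le\E\Big[1\wedge\frac{16}{\epsilon^2N_m(x)}\Big].
\]
The right hand side tends to zero, since $N_m(x)\to\infty$ almost surely. This proves the first claim. For the second, take a partition $x=x_0<\dots<x_r=1$. If $U_k\in(x_{l-1},x_l]$ then $p_n(k)\le X_n(x_l)-X_n(x_{l-1})$. This bound converges to $\rho_{x_l}-\rho_{x_{l-1}}$, which is uniformly small when the partition is fine.
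\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fluid}]
Let $f_j(z)=z+x+h(z/(2j+2))$. This maps $[0,2j+2]$ into $[0,2j+4]$, and $\E[N_{j+1}\mid N_j]=f_j(N_j)$. Since $f_j$ is increasing and concave with $f_j(0)\ge0$, the ratio $f_j(z)/z$ is non-increasing. Thus, for $z>0$ and $z'\ge0$,
\begin{equation}\label{eq:contract}
f_j(z')/f_j(z)\text{ lies between }1\text{ and }z'/z .
\end{equation}

We first compare $N_j$ with the sequence defined by $z_m=N_m$ and $z_{j+1}=f_j(z_j)$. Jensen's inequality and induction give $\E[N_j]\le z_j$, and then
\[
\E[x+h(X_j)]\le x+h\big(z_j/(2j+2)\big)=z_{j+1}-z_j .
\]
Let $e_j=N_j/z_j-1$. The conditional variance of $N_{j+1}$ is at most $x+h(X_j)$, so by \eqref{eq:contract},
\[
\E[e_{j+1}^2\mid N_m,\ldots,N_j]\le e_j^2+\frac{x+h(X_j)}{z_{j+1}^2}.
\]
Stopping at the first $j$ for which $|e_j|>\epsilon/4$, we obtain
\begin{equation}\label{eq:maximal}
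\frac{\epsilon^2}{16}\,\P\Big[\sup_j|e_j|>\frac\epsilon4\Big]\le\sum_{j\ge m}\frac{z_{j+1}-z_j}{z_{j+1}^2}\le\sum_{j\ge m}\Big(\frac1{z_j}-\frac1{z_{j+1}}\Big)\le\frac1{N_m}.
\end{equation}

Next we compare $z_j$ with $y$. Write $\hat y(r)=y(\log\frac r{m+1})$ and $\hat z_j=(2j+2)\hat y(j+1)$. By \eqref{eq:ode}, the derivative of $2r\hat y(r)$ is $x+h(\hat y(r))$. Therefore
\[
\delta_j:=\hat z_{j+1}-f_j(\hat z_j)=\int_{j+1}^{j+2}\big(h(\hat y(r))-h(\hat y(j+1))\big)\,dr .
\]
As $h\circ\hat y$ is monotone with values in $[0,1]$, we have $\sum_j|\delta_j|\le1$. Both $\hat z_{j+1}$ and $f_j(\hat z_j)$ are at least $\hat z_m=N_m$, so \eqref{eq:contract} gives
\[
|\log(z_{j+1}/\hat z_{j+1})|\le|\log(z_j/\hat z_j)|+|\delta_j|/N_m .
\]
Hence $|\log(z_j/\hat z_j)|\le1/N_m$ for all $j$. We may assume $1/N_m\le\epsilon/16$, since the claim is trivial otherwise. If $|e_j|\le\epsilon/4$, then $N_j/\hat z_j$ lies between $(1-\epsilon/4)e^{-\epsilon/16}\ge1-\epsilon$ and $(1+\epsilon/4)e^{\epsilon/16}\le1+\epsilon$. The result now follows from \eqref{eq:maximal}.
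\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $1<\zeta\le\infty$. If $\zeta<\infty$, let $J_n^K=I_n^K$ and $J^K=I^K$. If $\zeta=\infty$ we keep only the records:
\[
J_n^K=\{k\in I_n^K:U_l>U_k\text{ whenever }l<k\},\qquad
J^K=\{i\in I^K:u_l>u_i\text{ whenever }s_l<s_i\}.
\]
In both cases $P_i\equiv0$ for $i\notin\bigcup_KJ^K$.

\begin{prop}\label{prop:window}
For all $K,A\in(0,\infty)$, as $n\to\infty$,
\[
\Big(k/a,\,aU_k,\,(p_{\nt}(k))_{t\in[0,A]}\Big)_{k\in J_n^K}\to\Big(s_i,u_i,(P_i(t))_{t\in[0,A]}\Big)_{i\in J^K}\quad\text{in law}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, subject to Proposition \ref{prop:window}]
The function $\sigma$ increases from $-\infty$ to $\infty$, and does so only by jumps. Hence the disjoint intervals $(\sigma(u_i-),\sigma(u_i))$ cover Lebesgue almost all of $\mathbb R$, and
\[
\sum_iP_i(t)=\int_{\mathbb R}\psi'(t+r)\,dr=\rho .
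\]
By Dini's theorem, almost surely,
\begin{equation}\label{eq:dini}
\sup_{t\in[0,A]}\Big(\rho-\sum_{i\in J^K}P_i(t)\Big)\to0\quad\text{as }K\to\infty .
\end{equation}
Ranking is $1$-Lipschitz in the supremum norm, so $\mathbf P$ is continuous. The map $(s,u,w)\mapsto(e^{-\beta t}s,e^{\beta t}u,w)$ preserves the law of the Poisson process and adds $t$ to each of $\sigma(u_i)$ and $\sigma(u_i-)$. So $\mathbf P$ is stationary, and part 1 is proved.

Let $\mathcal R_n^K=\sup_{t\in[0,A]}\max_{k\notin J_n^K}p_{\nt}(k)$, and fix $x\in(0,1)$. Once $K/a\le x$, any $k\notin J_n^K$ with $U_k\le x$ satisfies
\[
p_j(k)\le X_j(x)-\sum_{l\in J_n^K}p_j(l).
\]
Using both claims of Theorem \ref{thm:lln}, it follows that
\[
\mathcal R_n^K\le\sup_{t\in[0,A]}\Big|\rho_x-\sum_{l\in J_n^K}p_{\nt}(l)\Big|+o_\P(1).
\]
By Proposition \ref{prop:window}, the right hand side converges in law to $\rho_x-\rho$ plus the supremum in \eqref{eq:dini}. Taking $x$ small, we conclude that for all $\epsilon>0$,
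\begin{equation}\label{eq:rem}
\lim_{K\to\infty}\limsup_{n\to\infty}\P[\mathcal R_n^K>\epsilon]=0 .
\end{equation}

Proposition \ref{prop:window} gives part 2 on $[0,A]$, and part 3, when the indices are restricted to $J_n^K$ and $J^K$. Removing the restriction changes the ranked sequence by at most $\mathcal R_n^K$. It leaves the sum in part 3 unchanged if $\mathcal R_n^K$ is small enough. So both parts follow from \eqref{eq:dini}, \eqref{eq:rem} and $(\star)$, since $A$ is arbitrary.
\end{proof}

\subsection{The deterministic phase of growth}

The next lemma identifies the time shift of an urn from its state at a time of order $a$.

\begin{lemma}\label{lem:shift}
There is a constant $C$, depending only on the law of $R$, with the following property. Fix $A,B,K>0$ and $\epsilon\in(0,1)$, and let $n$ be sufficiently large in terms of these. Let $m$ be a stopping time, let $x\le K/a$ be $\F_m$ measurable, and let $N_j$ denote either $N_j(x)$ or $N_j(x-)$. Put
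\begin{equation}\label{eq:Theta}
\Theta=\frac1{\zeta-1}\log\frac{aN_m}{m}-\log\frac ma .
\end{equation}
Then, on the event $\{B^{-1}\le m/a\le B,\ 1\le N_m\le B\}$,
\[
\P\left[\sup_{t\in[0,A]}\big|X_{\nt}-\psi(t+\Theta)\big|>2\epsilon+\frac{CKm}{aN_m}\,\middle|\,\F_m\right]\le\frac{16}{\epsilon^2N_m}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_m$. All $o(1)$ terms below are uniform on the given event. We have $X_m\le B^2/(2a)$, so we may assume $X_m\le\rho/2$. Let $y$ solve \eqref{eq:ode} with $y(0)=X_m$. Let $y_0(t)=\psi(T(X_m)+t)$, which solves the same problem with $x=0$. Then $y\ge y_0$. Since $g(z)/z$ is non-increasing,
\[
\Big(\log\frac y{y_0}\Big)'=\frac{g(y)}y-\frac{g(y_0)}{y_0}+\frac x{2y}\le\frac x{2y_0}.
\]
For the same reason $y_0(t)\ge\min(X_me^{ct},\rho/2)$, where $c=2g(\rho/2)/\rho>0$. Integrating, and using $y\le1$,
\[
0\le y(t)-y_0(t)\le\log\frac{y(t)}{y_0(t)}\le\frac x{2cX_m}+\frac{xt}\rho .
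\]
The first term on the right is at most $CKm/(aN_m)$, with $C=2/c$. The second is $o(1)$ for $t\le\log n+A+1$, because $a=n^{\beta+o(1)}$ and $\beta>0$. By Proposition \ref{prop:fluid}, outside an event of probability at most $16/(\epsilon^2N_m)$,
\begin{equation}\label{eq:follow}
\Big|X_j-\psi\Big(T(X_m)+\log\frac{j+1}{m+1}\Big)\Big|\le\epsilon+\frac{CKm}{aN_m}+o(1)\quad\text{for all }m\le j\le ne^A .
\end{equation}

Now take $j=\nt$. We have $X_m=\frac{aN_m}{m+1}\cdot\frac1{2a}$, so \eqref{eq:an} and \eqref{eq:Tslow} give
\begin{equation}\label{eq:phase}
T(X_m)+\log\frac{j+1}{m+1}=t+T(X_m)-T\Big(\frac1{2a}\Big)-\log\frac ma+o(1)=t+\Theta+o(1).
\end{equation}
As $\psi$ is Lipschitz, \eqref{eq:follow} gives the required bound when $j\ge m$. When $j<m$ we have $X_j\le N_m/(2n)=o(1)$. In that case \eqref{eq:phase} gives $\psi(t+\Theta)\le X_m+o(1)=o(1)$ as well.
\end{proof}

\subsection{The random phase of growth}

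We now prove Proposition \ref{prop:window}. For $k\in J_n^K$ write $N_j^+=N_j(U_k)$ and $N_j^-=N_j(U_k-)$, with corresponding proportions $X_j^\pm$. Thus $p_j(k)=X_j^+-X_j^-$.

\begin{proof}[Proof of Proposition \ref{prop:window} when $\zeta<\infty$]
Let $M\ge K$ and $m=\lfloor Ma\rfloor$, so that $J_n^K$ and the handicaps of its vertices are $\F_m$ measurable. Formula \eqref{eq:Theta} becomes
\[
\Theta^\pm=\frac1{\zeta-1}\log\big((a/m)^\zeta N_m^\pm\big)\in[-\infty,\infty).
\]
We apply $(\star)$, approximating $p_{\nt}(k)$ by $\psi(t+\Theta^+)-\psi(t+\Theta^-)$.

By Lemma \ref{lem:yule}, the list of $(k/a,aU_k,N_m^+,N_m^-)$ converges in law to the list of $(s_i,u_i,Z_i^+,Z_i^-)$, $i\in J^K$, where
\[
Z_i^+=\sum_{l:u_l\le u_i}D_l^M,\qquad Z_i^-=\sum_{l:u_l<u_i}D_l^M .
\]
Given the points $(s_l,u_l)$, the mean of $|M^{-\zeta}D_l^M-w_ls_l^{-\zeta}|$ is at most $2s_l^{-\zeta}$ and tends to zero as $M\to\infty$. Since $\zeta>1$, the sum $\sum_{u_l\le K}s_l^{-\zeta}$ is almost surely finite. By dominated convergence, in probability and simultaneously for $i\in J^K$,
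\begin{equation}\label{eq:Zlim}
M^{-\zeta}Z_i^+\to S(u_i),\qquad M^{-\zeta}Z_i^-\to S(u_i-).
\end{equation}
So the approximating lists have the required limit when $n\to\infty$ and then $M\to\infty$.

It remains to bound the error. The limits in \eqref{eq:Zlim} lie in $(0,\infty)$. Hence, with probability tending to one in the same iterated limit, $|J_n^K|\le M^{1/2}$ and all the $N_m^\pm$ lie in $[M^{(1+\zeta)/2},M^{2\zeta}]$. On this $\F_m$ measurable event, apply Lemma \ref{lem:shift} with $B=M^{2\zeta}$ to each of the urns $N^\pm$. Outside an event of conditional probability at most $32\epsilon^{-2}M^{-\zeta/2}$, all of them satisfy
\[
\sup_{t\in[0,A]}\big|X^\pm_{\nt}-\psi(t+\Theta^\pm)\big|\le2\epsilon+CKM^{(1-\zeta)/2}.
\]
As $\epsilon$ is arbitrary, this verifies the last condition of $(\star)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window} when $\zeta=\infty$]
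For $k\in J_n^K$, let $\kappa^\pm$ be the first time at which $N^\pm$ is positive. Since $v_k$ is a record, $\kappa^+=k$ and $\kappa^-=\min\{l:U_l<U_k\}>k$. By \eqref{eq:poisson}, with $M$ arbitrarily large,
\[
\big(k/a,\,aU_k,\,-\log(\kappa^+/a),\,-\log(\kappa^-/a)\big)_{k\in J_n^K}\to\big(s_i,u_i,\sigma(u_i),\sigma(u_i-)\big)_{i\in J^K}
\]
in law. The length of the list is tight. So it suffices to fix $r$ and a sign, to let $k$ be the $r$th element of $J_n^K$, and to show that on the event that this element exists,
\begin{equation}\label{eq:infgoal}
\sup_{t\in[0,A]}\big|X_{\nt}-\psi\big(t-\log(\kappa/a)\big)\big|=o_\P(1).
\end{equation}
Here we have dropped the sign from the notation.

Fix an integer $M\ge1$ and let $m=\min\{j:N_j\ge M\}$. Now $k$ is a stopping time and $m\ge\kappa\ge k$, so $m$ is a stopping time and $U_k$ is $\F_m$ measurable. Also $N_m\in\{M,M+1\}$. For any $B$, while $\kappa\le j\le Ba$, each step increases $N$ with conditional probability at least $h(1/(2Ba+2))$. Because $\E[R]=\infty$,
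\[
a\,h\big(1/(2Ba+2)\big)\to\infty .
\]
As $\kappa/a$ is tight in $(0,\infty)$, it follows that $(m-\kappa)/a=o_\P(1)$.

In Lemma \ref{lem:shift} we therefore have $\Theta=-\log(\kappa/a)+o_\P(1)$. For large $B$, the event required there fails with arbitrarily small limiting probability. So the left hand side of \eqref{eq:infgoal} is at most $2\epsilon+CK\kappa/(aM)+o_\P(1)$, outside an event of probability at most $16/(\epsilon^2M)$. It does not depend on $M$ or $\epsilon$, and we obtain \eqref{eq:infgoal} by letting $M\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}\label{rem:cond}
For any fixed $n_0$, the proofs of Theorems \ref{thm:lln} and \ref{thm:main} apply under $\P[\,\cdot\mid\F_{n_0}]$, and give the same limits. Indeed, $U_0,\ldots,U_{n_0}$ all exceed $K/a$ for large $n$, so \eqref{eq:poisson} still holds. Otherwise we used only the transition probabilities at late times.
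\end{remark}

\section{Proof of Theorem \ref{thm:as}}\label{sec:as}

\begin{lemma}\label{lem:support}
For all $\mathbf q\in\nabla_\rho$ and $\epsilon>0$, we have $\P[\|\mathbf P(0)-\mathbf q\|<4\epsilon]>0$.
\end{lemma}

\begin{proof}
Choose $0<y_0<\dots<y_r<\rho$, with $y_0<\epsilon$ and $\rho-y_r<\epsilon$, whose ranked increments are within $\epsilon$ of $\mathbf q$. To do so, use slightly shortened copies of those $q_l$ that exceed $\epsilon/2$, and fill the remaining length with short intervals. We claim that, with positive probability, $\sigma$ has $r$ jumps whose endpoints are as close as we wish to $T(y_{l-1})$ and $T(y_l)$, for $l=1,\ldots,r$. The corresponding $P_i(0)$ are then close to the increments $y_l-y_{l-1}$. The others sum to less than $2\epsilon$, by part 1 of Theorem \ref{thm:main}. So the claim implies the lemma.

If $\zeta=\infty$, put $b_l=e^{-T(y_l)}$. With positive probability the rectangle $(0,2b_0]\times(0,r+1]$ contains exactly $r+1$ points $(s,u)$, one for each $l=0,\ldots,r$, with $u\in(l,l+1)$ and $s$ close to $b_l$. This gives the claim.

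If $\zeta<\infty$, put $z_l=e^{(\zeta-1)T(y_l)}$ and let $\delta>0$ be small. Choose $u>0$ so small that, with positive probability, the jumps of $S$ on $[0,u]$ of size at most $\delta$ sum to less than $\delta$. Independently, and with positive probability, there are exactly $r+1$ larger jumps on $[0,u]$, with successive sizes within $\delta$ of $z_0,z_1-z_0,\ldots,z_r-z_{r-1}$. Again the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
By Theorem \ref{thm:lln}, almost surely $\limsup_n(p_n^{(1)}+\dots+p_n^{(r)})\le\rho_x$ for all $r$ and all rational $x\in(0,1]$. So every limit point lies in $\nabla_\rho$, and $\limsup_n\Delta_n/n\le2\rho$.

Conversely, fix $\mathbf q\in\nabla_\rho$ and $\epsilon>0$. Let $E$ be the event that $\|\mathbf p_n-\mathbf q\|<4\epsilon$ for infinitely many $n$. By Remark \ref{rem:cond} and the Portmanteau theorem, for each $n_0$, almost surely
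\[
\P[E\mid\F_{n_0}]\ge\limsup_n\P\big[\|\mathbf p_n-\mathbf q\|<4\epsilon\mid\F_{n_0}\big]\ge\P\big[\|\mathbf P(0)-\mathbf q\|<4\epsilon\big].
\]
The right hand side is a positive constant, by Lemma \ref{lem:support}. As $n_0\to\infty$, the left hand side tends almost surely to the indicator of $E$. Hence $\P[E]=1$.

Apply this to rational $\epsilon$ and a countable dense set of $\mathbf q$. The set of limit points is closed, so it contains $\nabla_\rho$. In particular it contains $(0,0,\ldots)$ and $(\rho,0,\ldots)$, which gives the statements about $\Delta_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

In this section $\frac12<\zeta\le1$ and $0<b<\infty$. We write $L=\log n$, so that $a=L^2$ if $\zeta=1$ and $a=L$ if $\zeta<1$. Define
\[
\phi(u)=\begin{cases}\big(\cosh\sqrt{bu/8}\,\big)^{-2}&\text{if }\zeta=1,\\[1ex]
\exp\big(-\frac{bu}{4(1-\zeta)}\big)&\text{if }\zeta<1.\end{cases}
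\]
The proof has two ingredients.

\begin{prop}\label{prop:in}
For each $K$, the list $\big((a/n)^\zeta\deg_n(v_k)\big)_{k\in I_n^K}$ converges in law to $\big(w_is_i^{-\zeta}\phi(u_i)\big)_{i\in I^K}$.
\end{prop}

\begin{prop}\label{prop:out}
For each $\epsilon>0$,
$\lim_{K\to\infty}\limsup_{n\to\infty}\P\big[\max_{k\notin I_n^K}\deg_n(v_k)>\epsilon(n/a)^\zeta\big]=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:crit}, subject to Propositions \ref{prop:in} and \ref{prop:out}]
The values $w_is_i^{-\zeta}\phi(u_i)$ form a Poisson process. Its mean number of points above $z$ is
\[
\int_0^\infty\!\!\int_0^\infty\Big(\frac{w\phi(u)}z\Big)^{1/\zeta}e^{-w}\,dw\,du=z^{-1/\zeta}\,\Gamma(1+1/\zeta)\int_0^\infty\phi(u)^{1/\zeta}\,du .
\]
The last integral is $4\zeta(1-\zeta)/b$ if $\zeta<1$. If $\zeta=1$ it is $\frac{16}b\int_0^\infty v(\cosh v)^{-2}\,dv=\frac{16}b\log2$. So the mean is $\lambda z^{-1/\zeta}$, and the theorem follows from the two propositions and $(\star)$.
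\end{proof}

\subsection{Vertices inside the window}

Let $\chi(y)=\zeta-h'(y)/2$. Then $\chi(0)=0$ and $\chi'(y)=\frac12\E[R(R-1)(1-y)^{R-2}]$, so $\chi$ is increasing and concave. Thus $\chi(1)>0$ and
\begin{equation}\label{eq:chi}
\chi(1)y\le\chi(y)\le\frac{by}2,\qquad\chi(y)\sim\frac{by}2\text{ as }y\downarrow0,\qquad g(y)=(\zeta-1)y-\int_0^y\chi .
\end{equation}
By \eqref{eq:attach} and the mean value theorem, $v_{j+1}$ attaches to $v_k$ with conditional probability $r_j(k)\deg_j(v_k)/(j+1)$, where $r_j(k)\ge0$ is $\F_j$ measurable and
\begin{equation}\label{eq:r}
\zeta-\chi(X_j(U_k))\le r_j(k)\le\zeta-\chi(X_j(U_k-)).
\end{equation}

\begin{lemma}\label{lem:damp}
Let $m=n^{o(1)}$ be deterministic. For each $K$,
\[
\sup_{u\in[0,K]}\bigg|\sum_{j=m}^{n-1}\frac{\chi(X_j(u/a))}{j+1}+\log\phi(u)\bigg|=o_\P(1).
\]
\end{lemma}

\begin{proof}
The sum is non-negative and non-decreasing in $u$, and $\log\phi$ is continuous with $\log\phi(0)=0$. So it suffices to consider a fixed $u>0$. Write $x=u/a$ and $X_j=X_j(x)$. We have $\E[X_0]=x$ and, by \eqref{eq:chi},
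\[
\E[X_{j+1}]=\E[X_j]+\frac{\E[g(X_j)]+x/2}{j+2}\le\E[X_j]+\frac{(\zeta-1)\E[X_j]+x/2}{j+2}.
\]
By induction,
\begin{equation}\label{eq:mean}
\E[X_j]\le x\big(1+\log(j+1)\big)\ \text{ if }\zeta=1,\qquad\E[X_j]\le\frac x{2(1-\zeta)}\ \text{ if }\zeta<1 .
\end{equation}
In both cases $\E[X_j]=O(1/L)$ for $j\le n$. Hence, for $\delta\in(0,1)$, the terms with $j\le n^\delta$ contribute $O(\delta)+o(1)$ to the mean of the sum.

For the other terms, let $m_0=\lfloor e^{\sqrt L}\rfloor$. The variable $N_{m_0}(x)$ is at least a binomial variable with mean $m_0x\to\infty$. So Proposition \ref{prop:fluid} gives
\[
X_j=(1+o_\P(1))\,y\Big(\log\frac{j+1}{m_0+1}\Big)\quad\text{uniformly in }j\ge m_0,
\]
where $y$ solves \eqref{eq:ode} with $y(0)=X_{m_0}$. We claim that $\eta_n(\tau)=Ly(L\tau)$ converges in probability, uniformly for $\tau\in[\delta/2,1]$, to
\[
\eta(\tau)=\sqrt{2u/b}\,\tanh\big(\tau\sqrt{bu/8}\big)\ \text{ if }\zeta=1,\qquad\eta(\tau)=\frac u{2(1-\zeta)}\ \text{ if }\zeta<1 .
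\]

If $\zeta<1$ then $g'\le\zeta-1$, so $|y(t)-\rho_x|\le e^{-(1-\zeta)t}$. Also $\rho_x\sim x/(2(1-\zeta))$, and the claim follows. If $\zeta=1$ then $\eta_n(0)=o_\P(1)$ by \eqref{eq:mean}, and $\eta_n'=u/2+L^2g(\eta_n/L)$. In particular $0\le\eta_n\le\eta_n(0)+u/2$ on $[0,1]$. By \eqref{eq:chi}, $L^2g(z/L)\to-bz^2/4$ uniformly for bounded $z$. Gronwall's inequality shows that $\eta_n$ converges to the solution of $\eta'=u/2-b\eta^2/4$ with $\eta(0)=0$, which is the claim.

It follows that $L\chi(X_j)=\frac b2\eta(\frac{\log j}L)+o_\P(1)$ uniformly for $n^\delta\le j\le n$. The sum over these $j$ thus converges in probability to $\frac b2\int_\delta^1\eta$. Finally, let $\delta\to0$ and note that $\frac b2\int_0^1\eta=-\log\phi(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:in}]
Let $M\ge K$ and $m=\lfloor Ma\rfloor$. For $k\in I_n^K$ and $j\ge m$, put
\[
\Pi_j=\prod_{l=m}^{j-1}\Big(1+\frac{r_l(k)}{l+1}\Big),\qquad W_j=\frac{\deg_j(v_k)}{\Pi_j}.
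\]
Lemma \ref{lem:damp} is uniform in $u$, so it applies to left limits too. With \eqref{eq:r}, it gives $\Pi_n=(n/m)^\zeta\phi(aU_k)(1+o_\P(1))$, uniformly in $k\in I_n^K$. Thus
\begin{equation}\label{eq:product}
(a/n)^\zeta\deg_n(v_k)=M^{-\zeta}\deg_m(v_k)\,\phi(aU_k)\,\frac{W_n}{W_m}\,(1+o_\P(1)).
\end{equation}
Given $\F_m$, the process $(W_j)$ is a martingale, and
\[
\operatorname{var}(W_{j+1}\mid\F_j)\le\frac{r_j(k)\deg_j(v_k)}{(j+1)\Pi_{j+1}^2}=W_j\frac{\Pi_{j+1}-\Pi_j}{\Pi_{j+1}^2}\le W_j\Big(\frac1{\Pi_j}-\frac1{\Pi_{j+1}}\Big).
\]
Let $\epsilon\in(0,1)$, and stop when $|W_j/W_m-1|$ first exceeds $\epsilon$. Before that time the conditional variances sum to at most $2W_m$. Therefore
\[
\P\big[|W_n/W_m-1|>\epsilon\mid\F_m\big]\le\frac2{\epsilon^2\deg_m(v_k)}.
\]
By Lemma \ref{lem:yule} and \eqref{eq:DM}, the sum of these bounds over $k\in I_n^K$ tends to zero in probability when $n\to\infty$ and then $M\to\infty$. In the same iterated limit, the list of $M^{-\zeta}\deg_m(v_k)\phi(aU_k)$ converges in law to that of $w_is_i^{-\zeta}\phi(u_i)$. Now apply $(\star)$ to \eqref{eq:product}.
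\end{proof}

\subsection{Vertices outside the window}

Below, $c$ and $C$ denote positive constants which depend only on the law of $R$, and may change from line to line.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that the event
\[
E_n=\big\{X_j(x-)\ge c\sqrt{ax}/L\ \text{ for all }j\ge\sqrt n\text{ and all }x\in[2/a,1]\big\}
\]
has probability tending to one.
\end{lemma}

\begin{proof}
Let $x\in[1/a,1]$ and $\theta=\sqrt{ax}/L$, and note that $\theta\le xL$. If $\zeta=1$ then $\theta=\sqrt x$ and $g(y)\ge-by^2/4$. If $\zeta<1$ then $\theta\le x$ and $g(y)\ge-y$. In both cases $g(y)\ge-x/4$ for $y\le c_1\theta$, where $c_1=\min(\frac1{20},b^{-1/2})$. So every solution of \eqref{eq:ode} satisfies $y(t)\ge\min(xt/4,c_1\theta)$. In particular $y(t)\ge c_1\theta$ for $t\ge L/5$.

Let $m_1=\lfloor n^{1/4}\rfloor$. With probability tending to one, $N_{m_1}(1/a)\ge n^{1/5}$. Apply Proposition \ref{prop:fluid} from time $m_1$, with $\epsilon=\frac12$, to each of the $O(\log L)$ values $x=2^l/a\in[1/a,1]$. By a union bound, with probability tending to one, $X_j(x)\ge\frac12c_1\sqrt{ax}/L$ for all these $x$ and all $j\ge\sqrt n$. For every $x\in[2/a,1]$ one of these values lies in $[x/2,x)$, and the lemma follows by monotonicity.
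\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:out}]
Fix $k\le n$ and write $d_j=\deg_j(v_k)$. For $j\ge k$,
\[
\E[d_{j+1}(d_{j+1}+1)\mid\F_j]=d_j(d_j+1)\Big(1+\frac{2r_j(k)}{j+1}\Big).
\]
Let $V=\prod_{j=k}^{n-1}\big(1+\frac{2r_j(k)}{j+1}\big)$. Since $d_k\le2$, it follows that $\E[d_n^2/V\mid\F_k]\le6$.

By \eqref{eq:r} we always have $V\le C(\frac n{k+1})^{2\zeta}$. By Markov's inequality,
\[
\sum_{\sqrt n<k\le n}\P\big[\deg_n(v_k)>\epsilon(n/a)^\zeta\big]\le C\epsilon^{-2}a^{2\zeta}\sum_{k>\sqrt n}k^{-2\zeta}.
\]
This tends to zero, because $2\zeta>1$ and $a\le L^2$.

Now let $k\le\sqrt n$. On $E_n$, if $U_k\ge2/a$, then \eqref{eq:chi} and \eqref{eq:r} give $r_j(k)\le\zeta-c\sqrt{aU_k}/L$ for $\sqrt n\le j<n$. Hence
\[
V\le C\Big(\frac n{k+1}\Big)^{2\zeta}e^{-c\sqrt{aU_k}}\quad\text{on }E_n .
\]
After increasing $C$, this also holds when $U_k<2/a$. Markov's inequality yields
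\[
\P\big[E_n\cap\{\deg_n(v_k)>\epsilon(n/a)^\zeta\}\mid\F_k\big]\le H\Big(\frac{k+1}a,aU_k\Big),
\]
where $H(s,u)=\min\big(1,C\epsilon^{-2}s^{-2\zeta}e^{-c\sqrt u}\big)$. The variable $aU_k$ has density $1/a$ on $[0,a]$, and $H$ is non-increasing in $s$. Therefore
\[
\sum_{k\le\sqrt n}\P\big[E_n\cap\{k\notin I_n^K,\ \deg_n(v_k)>\epsilon(n/a)^\zeta\}\big]\le\iint_{(0,\infty)^2\setminus(0,K]^2}H(s,u)\,ds\,du .
\]
Since $2\zeta>1$, the integral $\int_0^\infty H(s,u)\,ds$ is a finite multiple of $e^{-c\sqrt u/(2\zeta)}$. So $H$ is integrable, and the right hand side tends to zero as $K\to\infty$. Together with Lemma \ref{lem:lower}, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrews and Jordan(2026)]{AJ}
B.~Andrews and J.~Jordan. Co-existence or dominance of types in preferential attachment models with middle-of-three fitness choice. arXiv:2611.41509, 2026.

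\bibitem[Barbour et~al.(2015)]{BHKK}
A.~D. Barbour, K.~Hamza, H.~Kaspi and F.~C. Klebaner. Escape from the boundary in Markov population processes. \emph{Adv. Appl. Probab.}, 47:1190--1211, 2015.

\bibitem[Bianconi and Barab\'asi(2001)]{BB}
G.~Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.}, 86:5632--5635, 2001.

\bibitem[Billingsley(1999)]{Bil}
P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem[Borgs et~al.(2007)]{BCDR}
C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch. First to market is not everything: an analysis of preferential attachment with fitness. In \emph{STOC'07}, pages 135--144, 2007.

\bibitem[Dereich et~al.(2017)]{DMM}
S.~Dereich, C.~Mailler and P.~M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.}, 27:2539--2568, 2017.

\bibitem[Durrett and Moseley(2010)]{DM}
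R.~Durrett and S.~Moseley. Evolution of resistance and progression to disease during clonal expansion of cancer. \emph{Theor. Popul. Biol.}, 77:42--48, 2010.

\bibitem[Freeman and Jordan(2020)]{FJ}
N.~Freeman and J.~Jordan. Extensive condensation in a model of preferential attachment with fitness. \emph{Electron. J. Probab.}, 25(68):1--42, 2020. arXiv:1812.06946.

\bibitem[Grauer et~al.(2019)]{GLY}
A.~Grauer, L.~L\"uchtrath and M.~Yarrow. Preferential attachment with location-based choice: degree distribution in the noncondensation phase. arXiv:1905.08481, 2019.

\bibitem[Haslegrave et~al.(2020)]{HJY}
J.~Haslegrave, J.~Jordan and M.~Yarrow. Condensation in preferential attachment models with location-based choice. \emph{Random Structures Algorithms}, 56:775--795, 2020.

\bibitem[Mailler et~al.(2019)]{MMS}
C.~Mailler, P.~M\"orters and A.~Senkevich. Competing growth processes with random growth rates and random birth times. arXiv:1909.07690, 2019.

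\bibitem[Malyshkin(2020)]{Mal}
Y.~Malyshkin. Preferential attachment with fitness dependent choice. arXiv:2012.07390, 2020.

\bibitem[Malyshkin and Paquette(2014)]{MP}
Y.~Malyshkin and E.~Paquette. The power of choice combined with preferential attachment. \emph{Electron. Commun. Probab.}, 19(44):1--13, 2014.

\end{thebibliography}

\end{document}
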